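\documentclass{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,shuffle}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\W}{\widehat{\mathbb{W}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\word}[1]{\mathbf{#1}}
\newcommand{\ew}{\varnothing}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bq}{\bm{q}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\title{Cubature on Wiener space with polynomially many steps}
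\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that cubature formulas on Wiener space of degree $m$ in dimension $d$ exist with piecewise linear paths of $O(dm^6)$ steps. To our knowledge, no bound subexponential in $m$ was available. The formulas come from reweighting a random walk, and the weights can be taken arbitrarily close to uniform. The same construction gives splitting schemes of every degree with positive weights and forward drift steps. We also prove that the number of steps must grow polynomially in both $m$ and $d$. As an application, the moments of linear Volterra and delay equations are approximated to accuracy $\delta$ by positive formulas whose paths have $O(\log^6(1/\delta))$ steps.
\end{abstract}

\begin{description}
\item[Mathematics Subject Classification (2020):] 60L10, 65C30, 65D32, 60H35
\item[Keywords:] Expected signature, cubature on Wiener space, weak approximation, splitting, hypercontractivity.
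\end{description}

\section{Introduction}

We construct paths $\omega_1,\dots,\omega_R$ in $\R^{1+d}$ and weights $\lambda_1,\dots,\lambda_R>0$ such that
\begin{equation}\label{eq:cub}
\sum_{r=1}^R\lambda_r\br{\bl}{S(\omega_r)}=\E\br{\bl}{\W}
\end{equation}
for every linear combination $\bl$ of words of length at most $m$. Here $S(\omega)$ is the signature of $\omega$, and $\W$ is the Stratonovich signature on $[0,1]$ of $(t,W_t)$, for a $d$-dimensional Brownian motion $W$. Such cubature formulas were introduced by Lyons and Victoir \cite{LV}, who proved that they exist for all $m$ and $d$.

Each linear piece of a cubature path costs one ordinary differential equation to solve. The existence proof selects points in a nilpotent group and then realizes them by paths. By a dimension count, a generic point of that group needs a number of pieces exponential in $m$. We ask whether \eqref{eq:cub} can be achieved with polynomially many pieces, and we answer that it can.

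Let $h=1/N$, and let $\xi_j^i$ be independent variables, either all standard Gaussian or all uniform on $\{-1,1\}$. We use two walks with $N$ steps:
\begin{itemize}
\item \textbf{The linear walk}, whose $j$-th step is the segment with increment $(h,\sqrt h\,\xi_j^1,\dots,\sqrt h\,\xi_j^d)$.
\item \textbf{The splitting walk}, whose $j$-th step moves by $h$ along the time axis, and then by $\sqrt h\,\xi^i_j$ along the $i$-th axis for $i=1,\dots,d$ in turn.
\end{itemize}

Write $\X$ for the signature of either walk. Our main result is a weak error bound \emph{relative to the $L^1$ norm}. With $K=10^5$ and $N\ge Kdm^6$,
\begin{equation}\label{eq:intro}
\big|\E\br{\bl}{\W}-\E\br{\bl}{\X}\big|\le \frac{Kdm^6}{N}\,\E\big|\br{\bl}{\X}\big|
\end{equation}
for all $\bl$ as above, see Theorem~\ref{thm:main}. It follows that a density close to $1$ removes the bias of all these functionals at once, and \eqref{eq:cub} then holds with realizations of the walk.

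The difficulty is that $\bl$ ranges over a space of exponential dimension, on which the natural norms differ by factors $e^{cm}$. A single comparison of such norms would force $N$ to be exponential in $m$.

\medskip
\textbf{The method:}
\begin{enumerate}
\item Write the discrepancy $\mathbb U$ between the signature of the walk and the Brownian expected signature as the solution of a linear equation $\mathbb U=\ew+\int\mathbb U\dd\bq$ in the tensor algebra.
\item Solve this equation by its resolvent series, and take expectations one step at a time.
\item Dominate the series by an exponential, in a norm that loses a polynomial factor for each Brownian letter \emph{inserted by $\bq$}, and nothing for the other letters.
\item Bound that norm by $4\,\E|\br{\bl}{\X}|$, and obtain the weights by convex duality.
\end{enumerate}

The first three steps resemble the strategy of Abi Jaber, G\'erard and Huang \cite{AGH}. They turn a path-dependent equation into a linear equation in the tensor algebra, solve it by a resolvent, and control the solution by exponential domination. Their unknown is the functional $\bl$. Here the unknown is on the other side of the bracket, with $\bl$ arbitrary.

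\medskip
\textbf{Motivation.} For a stochastic differential equation with smooth coefficients, a formula \eqref{eq:cub} gives a scheme with local weak error $O(T^{(m+1)/2})$ over a time $T$, see \cite{Kus,LV}. Positive weights make the scheme a Markov kernel, so that it can be iterated without amplifying errors. With the splitting walk, the scheme only uses the flows of the individual vector fields, as in the second order method of Ninomiya and Victoir \cite{NV}, and the drift is never run backwards.

\medskip
\textbf{Related literature on cubature and splitting.} Explicit formulas are known in low degree: up to $11$ for $d=1$ \cite{GL}, and up to $7$ in every dimension \cite{LV,FHLL}. Koepernik, Coxon and Foster \cite{KCF} compute formulas of higher degree numerically. The closest work is that of Hayakawa and Tanaka \cite{HT}. They prove that sampling the Gaussian linear walk and solving a linear program gives a formula once $N$ is large enough, with no bound on $N$. Hayakawa, Lyons and Oberhauser \cite{HLO2} use hypercontractivity to bound the number of samples when exact Brownian signatures are available. Theorem~\ref{thm:weights} and Corollary~\ref{cor:sampling} supply the bound on $N$, and Theorem~\ref{thm:lower} shows that its polynomial form cannot be improved.

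If signed weights are allowed, arbitrary orders can be reached by extrapolation or by random grids \cite{OTV,AB}. For products of forward semigroups with positive weights there is a barrier at order two \cite{Sheng}, see also \cite{BBM}. Our schemes are not of that form, because their increments are dependent. Murota, Dai and Koczor \cite{MDK} recently obtained product formulas of polylogarithmic length for the exponential of a sum. Their target is a single group element, while the Brownian expected signature is not group-like.

Combining duality with hypercontractivity to correct low moments is familiar from the study of limited independence \cite{OZ}. The H\"older estimate in Section~\ref{sec:proofmain} is the usual proof of the level-$k$ inequalities \cite[Chapter 9]{OD}.

\medskip
\textbf{Outline.} Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:linear} solves and dominates the linear equation. Section~\ref{sec:results} states the upper and lower bounds, and Section~\ref{sec:appl} applies them to path-dependent processes. The two remaining proofs are in Sections~\ref{sec:proofmain} and \ref{sec:prooflower}.

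\section{Preliminaries}\label{sec:prel}

\subsection{Tensor algebra and signatures}

Fix $d,m\ge1$. The alphabet is $\{\word0,\word1,\dots,\word d\}$, and $\word0$ is the time letter. Let $V_n$ be the set of words of length $n$, and let $\ew$ be the empty word. The extended tensor algebra consists of the formal series $\bm y=\sum_{\word v}\bm y^{\word v}\word v$, multiplied by concatenation. We set $\br{\bl}{\bm y}=\sum_{\word v}\bl^{\word v}\bm y^{\word v}$. We write $T^m$ for the span of the words of length at most $m$, and $D=\dim T^m=\sum_{n=0}^m(d+1)^n$.

Let $\omega$ be a continuous path of bounded variation in $\R^{1+d}$ that starts at $0$. Its signature $S(\omega)$ is the final value of the solution of $\mathrm d S=S\sum_{i=0}^d\word i\dd\omega^i$ with $S_0=\ew$. Signatures, including $\W$, satisfy the shuffle identity $\br{\bl}{S}\br{\bl'}{S}=\br{\bl\shuffle\bl'}{S}$. Fawcett's formula \cite{Faw,LV} states that
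\begin{equation}\label{eq:fawcett}
\E\,\W=e^{\psi},\qquad \psi:=\word0+\frac12\sum_{i=1}^d\word{ii}.
\end{equation}

\begin{definition}
A cubature formula of level $m$ is a finite family of paths and positive weights for which \eqref{eq:cub} holds for all $\bl\in T^m$.
\end{definition}

The degree used in \cite{LV} counts the letter $\word0$ twice. So level $m$ implies degree $m$, and degree $2m$ implies level $m$.

Throughout, $X$ is one of the two walks of the introduction, with either law for the $\xi_j^i$. We write $\X=S(X)$, $\xi_j=(\xi_j^1,\dots,\xi_j^d)$ and $I_j=[(j-1)h,jh]$. For both laws the odd moments vanish, and
\begin{equation}\label{eq:mom}
\E(\xi_j^i)^{2}=1,\qquad \E(\xi_j^i)^{2p}\le(2p-1)!!\,.
\end{equation}
For $\bl\in T^m$, the variable $\br{\bl}{\X}$ is a polynomial of degree at most $m$ in the $\xi_j^i$.

\subsection{Inequalities for polynomials}

If $Q$ is a polynomial of degree at most $k$ in the $\xi_j^i$, then hypercontractivity gives
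\begin{equation}\label{eq:hyper}
\|Q\|_{q}\le(q-1)^{k/2}\|Q\|_2\quad(q\ge2),\qquad \|Q\|_2\le e^{k}\|Q\|_1 .
\end{equation}
For signs these are \cite[Theorems 9.21 and 9.22]{OD}. The Gaussian case follows by the central limit theorem.

Let $\Delta_n=\{0\le t_1\le\dots\le t_n\le1\}$, and let $\Delta_n(I_j)$ be the set of its points with all coordinates in $I_j$.

\begin{lemma}\label{lem:markov}
Let $F$ be a polynomial of degree at most $m$ on $\R^n$ with values in a Euclidean space, and set $\|F\|=\max_{\Delta_n}|F|$. For $s,t\in\Delta_n$, $\sigma\in[0,1]$ and every multi-index $\alpha$,
\[
|F((1-\sigma)t+\sigma s)-F(t)|\le2m^2\sigma\|F\|,\qquad \|\partial^\alpha F\|\le(4m^2)^{|\alpha|}\|F\|.
\]
\end{lemma}

\begin{proof}
Testing against unit vectors reduces to scalar $F$. Markov's inequality says that $\max|g'|\le2m^2\max|g|$ on $[0,1]$ for polynomials $g$ of degree at most $m$. Applied along the segment from $t$ to $s$, it gives the first bound, and also $|\nabla F(t)\cdot(s-t)|\le2m^2\|F\|$. Each coordinate vector is the difference of two vertices of $\Delta_n$. Taking these vertices for $s$ gives $\|\partial_aF\|\le4m^2\|F\|$, and we iterate.
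\end{proof}

\section{The linear equation and its domination}\label{sec:linear}

In this section we assume $N\ge Kdm^6$ with $K=10^5$, and we set
\begin{equation}\label{eq:xy}
x:=11\,m^{3/2},\qquad y:=\sqrt d\,h\,x^2=121\sqrt d\,m^3h\le\tfrac12 .
\end{equation}

\subsection{Resolvent expansion of the walk}

For $1\le i\le d$ and $t\in\R$, let $\ba_i(t)=e^{t\psi}\,\word i\,e^{-t\psi}$. For $c\in(\R^d)^{\otimes n}$ and $t\in\R^n$, write
\[
c\cdot\ba(t):=\sum_{i_1,\dots,i_n}c_{i_1\dots i_n}\,\ba_{i_1}(t_1)\cdots\ba_{i_n}(t_n).
\]
The spaces $(\R^d)^{\otimes n}$ carry their Euclidean norm $|\cdot|$. The identity tensor $\Id\in(\R^d)^{\otimes2}$ has norm $\sqrt d$.

\begin{proposition}\label{prop:resolvent}
We have $\X=U_1\cdots U_N\,e^{\psi}$, where $U_j$ depends only on $\xi_j$. For the linear walk,
\begin{equation}\label{eq:U}
U_j=\sum_{r\ge0}\int_{\Delta_r(I_j)}\bq_j(t_1)\cdots\bq_j(t_r)\dd t,\qquad
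\bq_j(t)=h^{-1/2}\xi_j\cdot\ba(t)-\tfrac12\Id\cdot\ba(t,t).
\end{equation}
For the splitting walk, $U_j$ is the series \eqref{eq:U} evaluated at $\xi_j=0$, multiplied on the right by $\prod_{i=1}^d\exp\big(\sqrt h\,\xi_j^i\,\ba_i(jh)\big)$.
\end{proposition}

\begin{proof}
Let $\X_s$ be the signature of $X$ up to the parameter $s$, and put $\mathbb U_s=\X_s\,e^{-X^0_s\psi}$. Since $\word0-\psi=-\frac12\sum_{i\ge1}\word{ii}$, the product rule gives
\[
\mathbb U_s=\ew+\int_0^s\mathbb U\dd\bq,\qquad
\mathrm d\bq=\sum_{i=1}^d\ba_i(X^0)\dd X^i-\frac12\sum_{i=1}^d\ba_i(X^0)^2\dd X^0 .
\]
The integral operator in this equation increases the length of words. Hence the solution is unique and equals the resolvent series $\sum_r\int_{s_1<\dots<s_r<s}\mathrm d\bq_{s_1}\cdots\mathrm d\bq_{s_r}$, which is finite on each word. Splitting this series over consecutive segments of $X$ gives the stated factors.
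\end{proof}

\subsection{Domination of one step}

Call a term on $I_j$ any map of the form
\[
v\longmapsto\int (Lv)\cdot\partial^\alpha\ba(t)\,\nu(\mathrm dt).
\]
Here $L$ is a linear map from $\R$ or $\R^d$ to $(\R^d)^{\otimes n}$, $\alpha$ is a multi-index, and $\nu$ is a finite positive measure on $\Delta_n(I_j)$. When the domain is $\R$, we identify the map with its value at $1$. The \emph{size} of the term is
\[
\|L\|\;\nu(\Delta_n(I_j))\;(4m^2)^{|\alpha|}\,x^n,
\]
where $\|L\|$ is the operator norm. A series has size at most $\beta$ if it is a sum of terms whose sizes add up to at most $\beta$.

\begin{lemma}\label{lem:step}
For each $j$ there is a probability measure $\nu_j$ on $I_j$ such that
\[
\E\,U_j=\ew+R_j,\qquad h^{-1/2}\,\E\big[(v\cdot\xi_j)U_j\big]=\int v\cdot\ba(t)\,\nu_j(\mathrm dt)+R'_j(v),\quad v\in\R^d,
\]
where $R_j$ has size at most $2m^2hy+y^2$ and $R_j'$ has size at most $2xy$.
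\end{lemma}

\begin{proof}
We write $\xi=\xi_j$ and $F(t,t')=\Id\cdot\ba(t,t')$.

\medskip
\textbf{(1) The linear walk.} Expand \eqref{eq:U}. Consider the products with $b$ factors $h^{-1/2}\xi\cdot\ba$ and $s$ factors $-\frac12F$. There are $\binom{b+s}{b}$ arrangements, and each is integrated against a measure of mass $h^{b+s}/(b+s)!$. Up to a permutation of the slots, each has the coefficient $h^{-b/2}(-\frac12)^s\,\xi^{\otimes b}\otimes\Id^{\otimes s}$.

By \eqref{eq:mom}, the entries of $\E\,\xi^{\otimes2p}$ are nonnegative and bounded by the Gaussian ones. In the Gaussian case, Wick's formula writes this tensor as a sum of $(2p-1)!!$ permutations of $\Id^{\otimes p}$. Therefore
\[
|\E\,\xi^{\otimes2p}|\le(2p-1)!!\,d^{p/2},\qquad
\big\|v\mapsto\E[(v\cdot\xi)\,\xi^{\otimes(2p+1)}]\big\|\le(2p+1)!!\,d^{p/2}.
\]
The second bound follows in the same way, since the operator norm of a nonnegative matrix is monotone in its entries.

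Only $b=2p$ contributes to $\E\,U_j$, with total size at most
\[
\frac{h^{2p+s}}{(2p)!\,s!}\;h^{-p}2^{-s}\,(2p-1)!!\,d^{(p+s)/2}\,x^{2p+2s}=\frac{(y/2)^{p+s}}{p!\,s!}.
\]
Only $b=2p+1$ contributes to $h^{-1/2}\E[(v\cdot\xi)U_j]$, and the same computation gives $x$ times this quantity. For a given value $u$ of $p+s$, the sizes thus add up to at most $y^u/u!$ and $xy^u/u!$ respectively.

In the second series, the term $u=0$ is $h^{-1}\int_{I_j}v\cdot\ba(t)\dd t$. The rest has size at most $x(e^y-1)\le2xy$.

In the first series, the term $u=0$ is $\ew$, and the terms $u\ge2$ have size at most $e^y-1-y\le y^2$. The two terms with $u=1$ cancel to leading order:
\begin{align*}
\frac1h\int_{\Delta_2(I_j)}F(t_1,t_2)\dd t-\frac12\int_{I_j}F(t,t)\dd t
&=\frac1{2h}\int_{\Delta_2(I_j)}\big(2F(t_1,t_2)-F(t_1,t_1)-F(t_2,t_2)\big)\dd t\\
&=\frac1{2h}\int_{\Delta_3(I_j)}\big(\partial_2F(t_1,t_2)-\partial_1F(t_2,t_3)\big)\dd t .
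\end{align*}
The last expression has size at most $\frac{h^2}{6}\sqrt d\cdot4m^2x^2\le2m^2hy$.

\medskip
\textbf{(2) The splitting walk.} In the first factor of $U_j$, the product of $s$ copies of $-\frac12F$ has size $(y/2)^s/s!$. The second factor is $\sum_b c_b\cdot\ba(jh,\dots,jh)$. The tensor $c_b$ has the entry $h^{b/2}\prod_i(\xi^i)^{b_i}/b_i!$ at the ordered index $1^{b_1}\cdots d^{b_d}$, and it vanishes elsewhere.

By \eqref{eq:mom}, the nonzero entries of $\E c_{2p}$ have $b_i=2p_i$ and are at most $(h/2)^p/\prod_ip_i!$. Since $\sum_{p_1+\dots+p_d=p}1/\prod_ip_i!=d^p/p!$, we get $|\E c_{2p}|\le(h/2)^pd^{p/2}$. The same bound holds for each tensor $h^{-1/2}\E[\xi^ic_{2p+1}]$. These $d$ tensors have disjoint supports, because $i$ is the only index of odd multiplicity. So the bound also holds for the operator norm of $v\mapsto h^{-1/2}\E[(v\cdot\xi)c_{2p+1}]$.

For $p+s=u$, the sizes in the two series thus add up to at most $\gamma_u$ and $x\gamma_u$, where $\gamma_u=(y/2)^u\sum_{s\le u}1/s!$. We have $\gamma_1=y$, and $\sum_{u\ge2}\gamma_u\le y^2$ because $y\le\frac12$. This proves the claim on $R_j'$, with $\nu_j$ the Dirac mass at $jh$. The terms $u=1$ in $\E\,U_j$ add up to
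\[
\frac12\int_{I_j}\big(F(jh,jh)-F(t,t)\big)\dd t=\frac12\int_{\Delta_2(I_j)}(\partial_1F+\partial_2F)(t_2,t_2)\dd t,
\]
which has size at most $\frac{h^2}{2}\sqrt d\cdot4m^2x^2=2m^2hy$.
\end{proof}

\subsection{Back to the whole path}

Fix $\bl\in T^m$ and write $P=\br{\bl}{\X}$. Define $f_n:\R^n\to(\R^d)^{\otimes n}$ by
\[
c\cdot f_n(t)=\br{\bl}{(c\cdot\ba(t))\,e^\psi},\qquad c\in(\R^d)^{\otimes n}.
\]
In particular $f_0=\E\br{\bl}{\W}$. The coefficient of $t^r$ in $\ba_i(t)$ only contains words of length greater than $r$. Hence $f_n$ is a polynomial of degree at most $m$, and $f_n=0$ for $n>m$. We measure $\bl$ by
\begin{equation}\label{eq:M}
M:=\max_{0\le n\le m}\;x^{-n}\max_{\Delta_n}|f_n| .
\end{equation}

\begin{proposition}\label{prop:whole}
Let $\eta=18000\,dm^6/N$. For $0\le k\le m$, $1\le j_1<\dots<j_k\le N$ and $c\in(\R^d)^{\otimes k}$ with $|c|=1$,
\[
\Big|h^{-k/2}\,\E\big[P\;c\cdot(\xi_{j_1}\otimes\dots\otimes\xi_{j_k})\big]-\int c\cdot f_k\dd(\nu_{j_1}\otimes\dots\otimes\nu_{j_k})\Big|\le\eta\,Mx^k .
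\]
For $k=0$ this reads $|\E P-f_0|\le\eta M$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:resolvent} and independence, the expectation factorizes over the $N$ steps. We use the second expansion of Lemma~\ref{lem:step} at the steps $j_1,\dots,j_k$, and the first one at the other steps. We then multiply out. Choosing the leading term at every step gives the integral in the statement.

Any other choice gives $\int(Lc)\cdot\partial^\alpha f_n\dd\nu$. Here $L$ is the tensor product of the chosen linear maps, $\nu$ is the product of the chosen measures, and $n$ and $|\alpha|$ are the sums over the steps. The intervals $I_j$ are ordered, so $\nu$ is carried by $\Delta_n$. On that set $|\partial^\alpha f_n|\le(4m^2)^{|\alpha|}Mx^n$, by Lemma~\ref{lem:markov} and \eqref{eq:M}. Operator norms are multiplicative under tensor products. So this choice contributes at most $M$ times the product of the sizes.

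The leading terms have sizes $1$ and $x$. Summing over all other choices, the error is at most
\[
Mx^k\Big((1+2m^2hy+y^2)^{N-k}(1+2y)^k-1\Big)\le Mx^k(e^\theta-1),\qquad\theta=2m^2y+Ny^2+2my .
\]
By \eqref{eq:xy}, $\theta\le(242+14641+242)\,dm^6/N\le0.16$. Hence $e^\theta-1\le1.1\,\theta\le\eta$.
\end{proof}

\section{Cubature formulas from random walks}\label{sec:results}

\subsection{A relative error bound}

\begin{theorem}\label{thm:main}
Let $K=10^5$ and $N\ge Kdm^6$. For both walks, with Gaussian or sign increments, the inequality \eqref{eq:intro} holds for every $\bl\in T^m$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:proofmain}.
\end{proof}

\subsection{Positive weights}

We use the following form of the Richter--Tchakaloff theorem \cite{Ri,BT}. If an integrable random vector in $\R^n$ takes its values in a set $B$, then its mean is a convex combination of at most $n+1$ points of $B$.

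\begin{theorem}\label{thm:weights}
Let $0<\varepsilon\le1$ and $N\ge2Kdm^6/\varepsilon$. There is $\bl^*\in T^m$ such that the density
\[
\rho=1+\varepsilon\tanh\br{\bl^*}{\X}\in(1-\varepsilon,1+\varepsilon)
\]
satisfies
\begin{equation}\label{eq:rho}
\E\big[\rho\,\br{\bl}{\X}\big]=\E\br{\bl}{\W},\qquad\bl\in T^m .
\end{equation}
In particular, for every $N\ge2Kdm^6$ there is a cubature formula of level $m$ that consists of at most $D$ realizations of the walk with $N$ steps.
\end{theorem}

\begin{proof}
Put $\Lambda(\bl)=\E\br{\bl}{\W}-\E\br{\bl}{\X}$, and consider the convex function
\[
J(\bl)=\varepsilon\,\E\log\cosh\br{\bl}{\X}-\Lambda(\bl),\qquad\bl\in T^m .
\]
Theorem~\ref{thm:main} gives $|\Lambda(\bl)|\le\frac\varepsilon2\E|\br{\bl}{\X}|$. So $J$ depends only on the random variable $\br{\bl}{\X}$, and
\[
J(\bl)\ge\frac\varepsilon2\,\E|\br{\bl}{\X}|-\varepsilon\log2 .
\]
These random variables form a finite-dimensional subspace of $L^1$, so $J$ attains its minimum at some $\bl^*$. Differentiating there in the direction $\bl$ gives $\varepsilon\E[\tanh\br{\bl^*}{\X}\,\br{\bl}{\X}]=\Lambda(\bl)$, which is \eqref{eq:rho}. The choice $\bl=\ew$ shows that $\E\rho=1$.

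For the last claim, take $\varepsilon=1$. Apply the Richter--Tchakaloff theorem under the density $\rho$ to the $D-1$ coordinates of $\X$ on nonempty words of length at most $m$.
\end{proof}

\subsection{Construction by sampling}

The next corollary gives explicit parameters for the algorithm of \cite{HT}. It relies on the main inequality of \cite{HLO1}, which we recall. Let $Y$ be a random vector in $\R^n$ and let $z\in\R^n$. Suppose that every closed half-space containing $z$ has probability at least $\alpha>0$. Then the convex hull of $\lceil(3n+1)/\alpha\rceil$ independent copies of $Y$ contains $z$ with probability at least $\frac12$.

\begin{corollary}\label{cor:sampling}
Let $N\ge2Kdm^6$, and draw $\lceil16e^{2m}(3D+1)\rceil$ independent copies of the walk. With probability at least $\frac12$, some of these paths carry a cubature formula of level $m$.
\end{corollary}

\begin{proof}
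Let $\bl\in T^m$ satisfy $\br{\bl}{e^\psi}=0$, and let $P=\br{\bl}{\X}$. Theorem~\ref{thm:main} gives $|\E P|\le\frac12\E|P|$. Hence, by \eqref{eq:hyper},
\[
\E P^+\ge\tfrac14\E|P|\ge\tfrac14e^{-m}\|P\|_2 .
\]
By the Cauchy--Schwarz inequality, $\mathbb P(P\ge0)\ge e^{-2m}/16$. This also holds if $P=0$ almost surely. Constants belong to $T^m$, so every closed half-space containing the truncation of $e^\psi$ has probability at least $e^{-2m}/16$ for the truncation of $\X$.
\end{proof}

\begin{remark}
Take sign increments and let $N$ be the least admissible perfect square. The sampled signatures are then rational, with a common denominator $m!\,N^m$. Since $D\ge\max(2^m,d)$, exact linear programming produces a formula with rational weights in expected time polynomial in $D$.
\end{remark}

\subsection{Lower bounds}

\begin{theorem}\label{thm:lower}
Suppose that a cubature formula of level $m$ consists of piecewise linear paths with at most $N$ pieces.
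\begin{enumerate}[label=\normalfont(\textbf{\roman*})]
\item We have $N>m/4$.
\item If $m\ge6$ and the time component of each path is nondecreasing from $0$ to $1$, then $N\ge\frac15d^{1/3}-\frac12$.
\end{enumerate}
For nearly uniform weights, the dependence on $d$ and $\varepsilon$ in Theorem~\ref{thm:weights} is optimal:
\begin{enumerate}[label=\normalfont(\textbf{\roman*}),resume]
\item Let $d\ge2$, $m\ge4$ and $\varepsilon\le1/20$. If \eqref{eq:rho} holds for the linear walk with $N$ steps and a density with $|\rho-1|\le\varepsilon$, then $N\ge d/(160\,\varepsilon)$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section~\ref{sec:prooflower}.
\end{proof}

\begin{remark}
For $m\ge6$, the least number of pieces of a formula with nondecreasing time is therefore bounded above and below by powers of $md$, up to constants. We do not determine the exponents, and we have not optimized $K$. Our results concern the number of pieces and not the number of paths, which is necessarily exponential in $m$ by Lemma~\ref{lem:nondeg}.
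\end{remark}

\section{Expectations of path-dependent processes}\label{sec:appl}

The identity \eqref{eq:cub} only involves words of length at most $m$. Since our weights are bounded, we can control the longer words as well. Following \cite{AGH}, a series $\bl$ is \emph{exponentially dominated} with constant $C\ge1$ if $|\bl^{\word v}|\le C^{n+1}$ for all $n$ and all $\word v\in V_n$. Write $\|\bm y\|_{(n)}=\sum_{\word v\in V_n}|\bm y^{\word v}|$.

\begin{lemma}\label{lem:tail}
For $n\ge1$ and every $N$, both $\E\|\X\|_{(n)}$ and $\E\|\W\|_{(n)}$ are at most $\big(5(d+1)/\sqrt n\big)^n$.
\end{lemma}

\begin{proof}
The coefficients of $\E\X$ are nonnegative, as are all mixed moments of the $\xi_j^i$. Let $\Sigma=1+\sqrt h\sum_{i,j}\xi_j^i$. The coordinates of $\X$ on $V_k$ add up to $\Sigma^k/k!$. So for $z>0$,
\[
\sum_{\word u\in V_{2n}}\E\X^{\word u}\le z^{-2n}\,\E e^{z\Sigma}\le z^{-2n}e^{z+dz^2/2}.
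\]
Each coefficient of $\sum_{\word v\in V_n}\word v\shuffle\word v$ is at most $\binom{2n}{n}\le4^n$. The Cauchy--Schwarz inequality and the shuffle identity then give
\[
\big(\E\|\X\|_{(n)}\big)^2\le(d+1)^n\,4^n\,z^{-2n}e^{z+dz^2/2}.
\]
With $z=\sqrt{n/d}\le n$, this is at most $(4e^{3/2}d(d+1)/n)^n$, which proves the claim. By \eqref{eq:fawcett}, the same argument applies to $\W$.
\end{proof}

\begin{theorem}\label{thm:appl}
Let $N\ge2Kdm^6$. There is a cubature formula of level $m$, made of at most $D+1$ realizations of the walk, with the following property. For every $C\ge1$ with $10C(d+1)\le\sqrt m$, and every $\bl$ that is exponentially dominated with constant $C$,
\[
\Big|\E\br{\bl}{\W}-\sum_r\lambda_r\br{\bl}{S(\omega_r)}\Big|\le2C\Big(\frac{10C(d+1)}{\sqrt m}\Big)^m .
\]
\end{theorem}

\begin{proof}
Set $\Theta(\bm y)=\sum_{n>m}\big(\sqrt n/(10(d+1))\big)^n\|\bm y\|_{(n)}$. Take the density $\rho\le2$ of Theorem~\ref{thm:weights} with $\varepsilon=1$. Lemma~\ref{lem:tail} gives $\E\Theta(\W)\le1$ and $\E[\rho\,\Theta(\X)]\le1$. Apply the Richter--Tchakaloff theorem with $\Theta(\X)$ as an extra coordinate. We obtain a formula of level $m$ with $\sum_r\lambda_r\Theta(S(\omega_r))\le1$.

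Words of length at most $m$ contribute no error. The longer words contribute to $\br{\bl}{\bm y}$ at most
\[
C\sum_{n>m}C^n\|\bm y\|_{(n)}\le C\Big(\frac{10C(d+1)}{\sqrt m}\Big)^m\,\Theta(\bm y).\qedhere
\]
\end{proof}

For fixed $C$ and $d$, the accuracy $\delta$ is thus reached with
\begin{equation}\label{eq:polylog}
N=O\Big(\Big(\frac{\log(1/\delta)}{\log\log(1/\delta)}\Big)^6\Big)
\end{equation}
steps. Without reweighting, the linear walk has a bias of order $1/N$ already on the word $\word{1212}$, see Section~\ref{sec:prooflower}.

\begin{example}[Volterra and delay equations]
Let $Y$ solve one of the linear Volterra or delay equations of \cite[Theorems 4.2 and 4.4]{AGH}. Those theorems give $Y_1=\br{\bl}{\W}$ for an explicit exponentially dominated $\bl$. By \cite[Proposition 3.12]{AGH}, this class is an algebra for the shuffle product. So Theorem~\ref{thm:appl} and \eqref{eq:polylog} apply to $\E[g(Y_1)]$ for every polynomial $g$. The formula depends neither on $g$ nor on the kernels.
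\end{example}

\begin{example}[Splitting of a diffusion semigroup]
Let $B_0,\dots,B_d$ be operators of norm at most $C$ on a Banach space. Take for $\bl^{\word{i_1\cdots i_n}}$ a matrix coefficient of $B_{i_1}\cdots B_{i_n}$, and use the splitting walk with sign increments. Theorem~\ref{thm:appl} shows that $\exp(B_0+\frac12\sum_{i\ge1}B_i^2)$ is within $\delta$, in operator norm, of a convex combination of products
\[
\prod_{j=1}^Ne^{hB_0}\,e^{\pm\sqrt hB_1}\cdots e^{\pm\sqrt hB_d},
\]
with $N$ as in \eqref{eq:polylog}. The signs and the weights do not depend on the operators.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

We keep the notation of Proposition~\ref{prop:whole}, and we note that $\eta\le\frac14$. It is enough to prove that
\begin{equation}\label{eq:goal}
M\le4\,\E|P| .
\end{equation}
Indeed, the case $k=0$ of that proposition then gives $|\E P-f_0|\le4\eta\,\E|P|$, and $4\eta\le Kdm^6/N$.

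Assume $M>0$, and let the maximum in \eqref{eq:M} be attained at $n=k$. If $k=0$, then $\E|P|\ge|f_0|-\eta M\ge\frac34M$, and \eqref{eq:goal} holds. So let $1\le k\le m$. Choose $t^*\in\Delta_k$ and a unit tensor $c$ such that
\[
c\cdot f_k(t^*)=\max_{\Delta_k}|f_k|=Mx^k .
\]

\textbf{A box on which $f_k$ is large.} Put $\sigma=1/(4m^2)$, and define the intervals
\[
H_a=(1-\sigma)t^*_a+\sigma\Big[\frac{a-1}k,\frac ak\Big],\qquad a=1,\dots,k .
\]
They lie in $[0,1]$, they are in increasing order, and their interiors are disjoint. Every point of $H_1\times\dots\times H_k$ has the form $(1-\sigma)t^*+\sigma s$ with $s\in\Delta_k$. By Lemma~\ref{lem:markov},
\begin{equation}\label{eq:box}
c\cdot f_k\ge\tfrac12Mx^k\quad\text{on }H_1\times\dots\times H_k .
\end{equation}
Let $\mathcal J$ be the set of tuples $(j_1,\dots,j_k)$ with $I_{j_a}\subset H_a$ for all $a$. These tuples are strictly increasing. Each $H_a$ contains at least $\sigma N/k-2\ge N/(8km^2)$ of the intervals $I_j$, because $N\ge16m^3$. Hence $h^k|\mathcal J|\ge(8km^2)^{-k}$.

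\medskip
\textbf{A test variable.} Define
\[
Z=\frac{h^{-k/2}}{|\mathcal J|}\sum_{(j_1,\dots,j_k)\in\mathcal J}c\cdot(\xi_{j_1}\otimes\dots\otimes\xi_{j_k}).
\]
Averaging Proposition~\ref{prop:whole} over $\mathcal J$ and using \eqref{eq:box}, we get
\begin{equation}\label{eq:lowerPZ}
\E[PZ]\ge(\tfrac12-\eta)Mx^k\ge\tfrac14Mx^k .
\end{equation}
The monomials in $Z$ are orthonormal and $|c|=1$, so $\|Z\|_2^2=(h^k|\mathcal J|)^{-1}\le(8km^2)^k$.

\medskip
\textbf{H\"older's inequality.} Let $q=2m/k\ge2$, with conjugate exponent $q'$. The degrees of $Z$ and $P$ are at most $k$ and $m$. By \eqref{eq:hyper} and interpolation between $L^1$ and $L^2$,
\[
\|Z\|_q\le\Big(\frac{2m}k\Big)^{k/2}(8km^2)^{k/2}=(4m^{3/2})^k,\qquad
\|P\|_{q'}\le\|P\|_1^{1-2/q}\|P\|_2^{2/q}\le e^{k}\|P\|_1 .
\]
Since $4e<11$, this gives $\E[PZ]\le x^k\,\E|P|$. Together with \eqref{eq:lowerPZ}, it proves \eqref{eq:goal}. \qed

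\section{Proof of Theorem~\ref{thm:lower}}\label{sec:prooflower}

\begin{lemma}\label{lem:nondeg}
If $\bl\ne0$ is a combination of words of the same length $n$, then $\E\br{\bl}{\W}^2>0$. Consequently, a formula of level $2n$ has at least $(d+1)^n$ paths.
\end{lemma}

\begin{proof}
Let $k$ be the largest number of nonzero letters in a word that occurs in $\bl$. Converting a Stratonovich iterated integral to It\^o form only adds integrals with fewer Brownian letters. So the component of $\br{\bl}{\W}$ in the $k$-th Wiener chaos is $\sum_i\int_{\Delta_k}g_i\dd W^{i_1}\cdots\mathrm dW^{i_k}$, where
\[
g_i(t)=\sum_{r_0+\dots+r_k=n-k}\bl^{\word0^{r_0}\word{i_1}\word0^{r_1}\cdots\word{i_k}\word0^{r_k}}\prod_{a=0}^k\frac{(t_{a+1}-t_a)^{r_a}}{r_a!},\qquad t_0=0,\quad t_{k+1}=1 .
\]
For some $i$, this is a nonzero homogeneous polynomial in the $k+1$ gaps. It therefore does not vanish identically on $\Delta_k$, which proves the first claim.

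If a formula of level $2n$ had fewer than $(d+1)^n$ paths, some such $\bl$ would vanish on all of them. Then \eqref{eq:cub} would fail for $\bl\shuffle\bl$.
\end{proof}

\textbf{(i)} Let $\bl=(\word{01}-\word{10})^{N}$, a concatenation power. For a path with increments $v_1,\dots,v_N$, level $2N$ of the signature is a combination of tensors $v_{j_1}\otimes\dots\otimes v_{j_{2N}}$ with $j_1\le\dots\le j_{2N}$. The pairing of such a tensor with $\bl$ vanishes unless $j_{2a-1}<j_{2a}$ for every $a\le N$. That would force $j_{2N}>N$. So $\bl$ vanishes on all paths with $N$ pieces; see \cite{LP} for a general study of such relations. By Lemma~\ref{lem:nondeg}, \eqref{eq:cub} fails for $\bl\shuffle\bl\in T^{4N}$. Hence $m<4N$.

\medskip
\textbf{(ii)} View the spatial part of a path as a function $w$ of its time component. This function is defined almost everywhere on $[0,1]$. Put
\begin{align*}
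Q(w)&=\int_0^1\!\!\int_0^1\Big(\frac{w_s\cdot w_t}{d}-s\wedge t\Big)^2\dd s\dd t\\
&=\frac1{d^2}\sum_{i,l}\Big(\int_0^1w^i_tw^l_t\dd t\Big)^2-\frac4d\sum_i\int_0^1w_t^i\int_0^ts\,w^i_s\dd s\dd t+\frac16 .
\end{align*}
The integrals in the two sums are the signature functionals $(\word i\shuffle\word l)\word0$ and $\big(\word i\shuffle((\word0\shuffle\word i)\word0)\big)\word0$. By the shuffle identity, $Q$ is given by an element of $T^6$. For Brownian motion,
\[
\E Q(W)=\frac1d\int_0^1\!\!\int_0^1\big(st+(s\wedge t)^2\big)\dd s\dd t=\frac5{12d}.
\]
For a path with $N$ pieces, all components of $w$ lie in a common space of dimension at most $N$. So the kernel $w_s\cdot w_t/d$ has rank at most $N$. The kernel $s\wedge t$ has eigenvalues $\pi^{-2}(n-\frac12)^{-2}$, $n\ge1$. By the Schmidt--Eckart--Young theorem on best low rank approximation,
\[
Q(w)\ge\sum_{n>N}\frac1{\pi^4(n-\frac12)^4}\ge\frac1{3\pi^4(N+\frac12)^3}.
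\]
Averaging over the formula gives $(N+\frac12)^3\ge4d/(5\pi^4)\ge d/125$.

\medskip
\textbf{(iii)} For distinct $i,l\in\{1,\dots,d\}$, let $Y_{il}=\X^{\word{ilil}}$, and put $P=\sum_{i\ne l}Y_{il}$. By \eqref{eq:fawcett} and \eqref{eq:rho}, $\E\rho=1$ and $\E[\rho P]=0$. Therefore
\begin{equation}\label{eq:var}
\E P=-\E[(\rho-1)(P-\E P)]\le\varepsilon\sqrt{\operatorname{Var}P}.
\end{equation}

Write $\xi^i=(\xi^i_j)_{j\le N}$. When we integrate out $\xi^l$, the two letters $\word l$ must fall in the same step. This gives
\[
\E[Y_{il}\mid\xi^i]=\sum_{j=1}^N\Big(\frac{h^{3/2}}6\,\xi_j^i\,X^i_{(j-1)h}+\frac{h^2}{24}(\xi^i_j)^2\Big).
\]
This variable has mean $h/24$. Its standard deviation is at most $h/(6\sqrt2)+\sqrt2h/24\le h/5$. Reversing the order of the steps shows that the same holds for $\E[Y_{il}\mid\xi^l]$. As in the proof of Lemma~\ref{lem:tail},
\[
\E Y_{il}^2\le\binom84\frac{\E(X^i_1+X^l_1)^8}{8!}\le\frac{70}{24}<3 .
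\]

Decompose $Y_{il}=h/24+u_i+v_l+w_{il}$, where $u_i$ and $v_l$ are the two centered conditional expectations. The variables $u_i+v_i$, and $w_{il}+w_{li}$ for $i<l$, are pairwise orthogonal. Hence
\[
\E P=\frac{d(d-1)h}{24},\qquad \operatorname{Var}P\le d(d-1)^2\Big(\frac{2h}5\Big)^2+6d(d-1).
\]
Insert this in \eqref{eq:var} and divide by $d(d-1)$. Using $\varepsilon\le1/20$ and $d\ge2$, we find
\[
\frac h{24}\le\frac h{50}+\frac{\sqrt{12}\,\varepsilon}{d}.
\]
Thus $h\le160\,\varepsilon/d$. \qed

\end{document}
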